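\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\P{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\kP}{\mathtt{P}}
\newcommand{\kQ}{\mathtt{Q}}
\newcommand{\Diam}{\mathrm{Diam}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{{\bf A short proof of the power law for distances\\ in critical long range percolation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider long range percolation on $\Z$ in which neighbors are always joined and sites at distance $r\geq 2$ are joined with probability $\beta r^{-2}\wedge 1$. A theorem of Ding and Sly~\cite{DS} states that the graph distance from $0$ to $n$ and the diameter of $[0,n]$ are both of order $n^{\theta}$ for some $0<\theta(\beta)<1$. We give a short, self-contained proof. One application of the BK inequality bounds the distances between blocks, and one recursive inequality for the diameter then yields both the upper and the lower bound.
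\end{abstract}

\section{Introduction}

Given a \emph{kernel} $\kP:\{1,2,\ldots\}\to[0,1]$ with $\kP(1)=1$, long range percolation (LRP) is the random graph on $\Z$ in which each pair $\{x,y\}$ is an edge with probability $\kP(|x-y|)$, independently of all other pairs. We are concerned with the critical kernel, for which $\kP(r)=\beta r^{-2}\wedge 1$ when $r\geq 2$.

Let $d^*_{\mathrm{LRP}}(0,n)$ be the graph distance from $0$ to $n$. Let $d_{\mathrm{LRP}}(0,n)$ be the distance between these sites in the subgraph induced by $[0,n]$, and let $\Diam_{\mathrm{LRP}}(0,n)$ be the diameter of that subgraph. We write $A_n\asymp_P B_n$ if for each $\epsilon>0$ there are $c,C>0$ with $\P(cB_n\leq A_n\leq CB_n)\geq 1-\epsilon$ for every $n\geq1$. Our purpose is to give a new proof of the main theorem of Ding and Sly~\cite{DS}.

\begin{maintheorem}\label{thm-1}
For every $\beta>0$ there is an exponent $\theta=\theta(\beta)\in(0,1)$ for which
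\[
d^*_{\mathrm{LRP}}(0,n)\asymp_P d_{\mathrm{LRP}}(0,n)\asymp_P \Diam_{\mathrm{LRP}}(0,n)\asymp_P n^\theta\,.
\]
\end{maintheorem}

Following B\"aumler~\cite{Bau}, we work mostly with a kernel that is exactly invariant under coarse graining. Let $\mathcal E$ be a Poisson process on $\{(x,y)\in\R^2:x<y\}$ with intensity $\beta(y-x)^{-2}$, and join integers $i<j$ if $\mathcal E$ has a point in $[i,i+1)\times[j,j+1)$. For $r=j-i$ this square has mass $-\beta\log(1-r^{-2})$, which is infinite when $r=1$. The resulting graph $G$ is therefore LRP with kernel
\[
\kQ(r)=1-(1-r^{-2})^\beta=\beta r^{-2}+O(r^{-4})\,.
\]
We call it the \emph{self-similar model}.

The process $\mathcal E$ also defines the continuous model of~\cite{DS}. In that model, walking along $\R$ costs the distance walked, while every $(x,y)\in\mathcal E$ with $1<y-x<n$ is an edge that can be crossed for free in either direction. Let $d^*_{(1,n)}(0,n)$ be the least cost of travelling from $0$ to $n$. Allowing only edges inside $[0,n]$, let $d_{(1,n)}(0,n)$ be the corresponding cost and $\Diam_{(1,n)}(0,n)$ the diameter of the real interval $[0,n]$. We do not need this model for Theorem~\ref{thm-1}, but the second theorem of~\cite{DS} follows from our estimates with little extra work.

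\begin{maintheorem}\label{thm-cts}
With the same exponent $\theta$,
\[
d^*_{(1,n)}(0,n)\asymp_P d_{(1,n)}(0,n)\asymp_P \Diam_{(1,n)}(0,n)\asymp_P n^\theta\,.
\]
\end{maintheorem}

As in earlier work, $\theta$ is defined through the submultiplicativity of expected distances. Our main step concerns the \emph{crossing distance} between two blocks of $m$ sites. If it exceeds $t$ with probability at least $\delta$, then a BK argument shows that multiplying the scale by $m$ multiplies expected distances by at least $c(\delta)t$. By the definition of $\theta$, this forces $c(\delta)t\leq m^\theta$. Thus crossing distances are $O(m^\theta)$ in probability, and we know this before proving any moment estimate. Since they are easily seen not to be bounded in probability, we also obtain $\theta>0$.

The other step is an inequality for the diameter $\Delta_m$ of a block of $m$ sites. If the crossing distances among $M$ consecutive blocks are at most $t$ with high enough probability, then
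\[
\|\Delta_{Mm}\|_p\leq t+3M^{1/p}\|\Delta_m\|_p\,.
\]
For $p>1/\theta$ the factor $3M^{1/p}$ is negligible against $M^\theta$, so iteration gives $\|\Delta_n\|_p=O(n^\theta)$. The same inequality then shows that crossing distances cannot all be small, and this gives the lower bound.

\subsection{Background}

Graph distances for kernels $\kP(r)\sim\beta r^{-s}$ were first studied by Benjamini and Berger~\cite{BB}. They proved linear growth for $s>2$ and conjectured a power law for $s=2$. For $1<s<2$ the growth is polylogarithmic, with an exponent found by Biskup~\cite{Bis}. At $s=2$, Coppersmith, Gamarnik and Sviridenko~\cite{CGS} obtained a polynomial upper bound for all $\beta$ and a polynomial lower bound for $\beta<1$. The conjecture was settled in~\cite{DS}. B\"aumler~\cite{Bau} later gave a proof that covers every dimension and a class of kernels, and Ding, Fan and Huang~\cite{DFH1} built on it to construct the scaling limit of the metric.

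The proofs in~\cite{DS} and~\cite{Bau} share a plan. A first renormalization argument gives $\theta>0$. The second moment of the distance is then bounded in terms of the first, and point-to-point distances are compared with distances between sets. A second, more delicate renormalization argument gives supermultiplicativity of the mean. Finally, the diameter is handled by higher moments and chaining. By bounding quantiles of crossing distances directly by $m^\theta$, we need only one renormalization argument (Lemma~\ref{lem-BK}). The second moment bound, the comparison of point and set distances, the higher moments and the chaining are all replaced by Lemma~\ref{lem-recursion}. We also avoid the selection of good scales in~\cite{DS}, and the estimates on connected sets and on the spacing of long edges in~\cite{Bau}. Unlike~\cite{Bau}, we treat only one dimension.

Several ingredients are borrowed, and are reproved here. The self-similar model and Lemma~\ref{lem-sub} are from~\cite{Bau}. From~\cite{DS} we take the use of nested annuli to boost a positive probability, the use of the BK inequality along a geodesic, the observation that the second largest of several independent distances has better moments than the largest, and the couplings and hop count of Section~\ref{sec-coupling}. Cutting a path at its successive exits from boxes in order to iterate a finite-size estimate goes back to Hammersley~\cite{Ham}; see also Kesten~\cite{Kes} and Duminil-Copin and Tassion~\cite{DT}.

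\subsection{Open problems}

Our proof relies on two features of the line: an annulus consists of two intervals, and only about $\log K$ edges leave an interval of length $K$. It would be interesting to find an equally short argument in higher dimensions. One may ask the same for the power law of the effective resistance, proved in~\cite{DFH2}. The argument gives no formula for $\theta(\beta)$, whose dependence on $\beta$ is studied in~\cite{Bau2}.

\subsection{Organization of the paper}

Section~\ref{sec-escape} fixes notation and shows that a positive chance of a slow crossing makes a fast escape unlikely. In Section~\ref{sec-exponent} we define $\theta$ and bound the crossing distances. Section~\ref{sec-power} contains the recursion for the diameter and its two consequences. The theorems are deduced by coupling in Section~\ref{sec-coupling}.

\section{An escape estimate}\label{sec-escape}

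In this section and the next we work in the self-similar model. Intervals are intervals of integers unless stated otherwise, and a number is \emph{dyadic} if it belongs to $\{1,2,4,\ldots\}$. The \emph{span} of an edge $\{x,y\}$ is $|x-y|$, and the edge \emph{meets} a set if it has an endpoint there. The \emph{length} of a path is its number of edges. We write $d_I$ for the distance, between sites or sets of sites, in the subgraph induced by $I$. For $m,k\geq1$ and $u\in\Z$, define the \emph{$m$-blocks} and the \emph{crossing distances} by
\[
V_u^m=[um,(u+1)m)\,,\qquad X_{m,k}=d_{[0,(k+1)m)}(V_0^m,V_k^m)\,.
\]

We use two classical inequalities for independent edges. Harris's inequality~\cite{Har} says that the probability of an intersection of decreasing events is at least the product of their probabilities. The BK inequality~\cite{BK} applies to increasing events $A_1,\ldots,A_j$ depending on finitely many edges. It says that they occur disjointly, meaning that they are witnessed by pairwise disjoint sets of present edges, with probability at most $\prod_i\P(A_i)$.

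For an integer $L\geq1$ we have the telescoping sum
\[
\sum_{r>L}\kQ(r)\leq-\sum_{r>L}\log(1-\kQ(r))=\beta\log(1+1/L)\leq\beta/L\,.
\]
Hence, for every finite $S\subset\Z$,
\begin{equation}\label{eq-no-long}
\P(\mbox{no edge of span greater than $L$ meets $S$})\geq \e^{-2\beta|S|/L}\geq 1-2\beta|S|/L\,.
\end{equation}
Let $G/m$ be the graph on $\Z$ in which $u\neq v$ are adjacent when some edge of $G$ joins $V_u^m$ to $V_v^m$.

\begin{lemma}\label{lem-scaling}
For all integers $m,k,L\geq1$, the graph $G/m$ has the law of $G$, and $X_{Lm,k}$ stochastically dominates $X_{m,k}$.
\end{lemma}
\begin{proof}
The graph $G/m$ is built from $\mathcal E/m$ exactly as $G$ is built from $\mathcal E$, and the intensity of $\mathcal E$ is invariant under dilations. A path realizing $X_{Lm,k}$ projects to a path in $G/L$ that joins $V_0^m$ to $V_k^m$ within $[0,(k+1)m)$ and is no longer than the original.
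\end{proof}

Given $m$ and an integer $K$, write $U_u=\bigcup_{|w-u|\leq K}V_w^m$.

\begin{lemma}\label{lem-escape}
For all $k\geq1$ and $\delta,\epsilon\in(0,1)$ there is an integer $K=K(\beta,k,\delta,\epsilon)\geq3$ with the following property. If $m\geq 1$ and $t>0$ satisfy $\P(X_{m,k}>t)\geq\delta$, then
\[
\P\big(d_\Z(V_0^m,\Z\setminus U_0)\leq t\big)\leq\frac{\epsilon}{(\log K)^2}\,.
\]
\end{lemma}
\begin{proof}
Take an integer $\ell$ with $2^\ell\geq k+2$, and set
\[
K=(k+2)2^{\ell^2}\,,\qquad r_i=2^{\ell i}m\,,\qquad S_i=[-(k+2)r_i,(k+2)r_i)\quad\mbox{for }0\leq i\leq\ell\,.
\]
Then $V_0^m\subset S_0\subset\cdots\subset S_\ell\subset U_0$. For $1\leq i\leq \ell$, the set $S_i\setminus S_{i-1}$ contains the two \emph{walls} $[r_i,(k+2)r_i)$ and $[-(k+2)r_i,-r_i)$. Each is made of $k+1$ consecutive $r_i$-blocks. Let $E_i$ be the event that
\begin{itemize}
\item within each of the two walls, the distance from the first block to the last exceeds $t$, and
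\item every edge that meets $S_i$ but not $S_{i-1}$ has span at most $r_i$.
\end{itemize}
The event $E_i$ depends only on the edges that meet $S_i$ but not $S_{i-1}$, so $E_1,\ldots,E_\ell$ are independent. By Harris's inequality, Lemma~\ref{lem-scaling} and \eqref{eq-no-long},
\[
\P(E_i)\geq a:=\delta^2\e^{-4\beta(k+2)}\,.
\]
Let $F_i$ be the event that an edge of span greater than $r_i$ meets $S_{i-1}$. By \eqref{eq-no-long}, $\P(F_i)\leq4\beta(k+2)2^{-\ell}$.

Suppose that $E_i\setminus F_i$ occurs, and follow a path from $V_0^m$ until it first leaves $S_i$. All its edges have span at most $r_i$, so each step changes the index of the current $r_i$-block by at most one. If it leaves to the right, consider its first visit to $V_{k+1}^{r_i}$ and its last earlier visit to $V_1^{r_i}$. The part between them lies in the right wall, and so has length greater than $t$. The same reasoning applies on the left. Therefore
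\[
\P\big(d_\Z(V_0^m,\Z\setminus U_0)\leq t\big)\leq(1-a)^\ell+4\beta(k+2)\ell\,2^{-\ell}\,.
\]
The right side decays exponentially in $\ell$, while $(\log K)^2=O(\ell^4)$. It remains to take $\ell$ large.
\end{proof}

\section{The exponent and the crossing distances}\label{sec-exponent}

Define
\[
\Lambda(n)=1+\max_{x,y\in[0,n)}\E\, d_{[0,n)}(x,y)\,.
\]
The added $1$ means that we count the vertices of a geodesic. This section is devoted to the following statement.

\begin{prop}\label{prop-exponent}
There is $\theta\in(0,1)$ such that
\begin{enumerate}
\item[(a)] $\Lambda(n)\geq n^\theta$ for all dyadic $n$;
\item[(b)] for each $k\geq1$, the family $\{X_{m,k}/m^\theta: m\mbox{ dyadic}\}$ is tight.
\end{enumerate}
\end{prop}

We define $\theta\in[0,1)$ and prove (a) in Subsection~\ref{subsec-def}, prove (b) in Subsection~\ref{subsec-BK}, and deduce that $\theta>0$ in Subsection~\ref{subsec-positive}.

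\subsection{Definition of the exponent}\label{subsec-def}

\begin{lemma}\label{lem-sub}
For all $m,n\geq1$ we have $\Lambda(mn)\leq\Lambda(m)\Lambda(n)$. Moreover, $\Lambda(n)\to\infty$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Fix $x,y\in[0,mn)$ and reveal the edges between different $m$-blocks. In the subgraph of $G/m$ induced by $[0,n)$, choose a geodesic from the block of $x$ to the block of $y$. For each of its steps, choose an edge of $G$ realizing that step. This specifies an entry site and an exit site in every block visited, the first entry being $x$ and the last exit $y$. Join each such pair by a geodesic inside its block. The edges inside the blocks have not been revealed, so each of these geodesics has at most $\Lambda(m)$ vertices in conditional expectation. The expected number of blocks visited is at most $\Lambda(n)$ by Lemma~\ref{lem-scaling}. This proves the first claim.

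Since $G$ is almost surely locally finite, $d_\Z(0,n-1)\to\infty$ almost surely. The second claim follows by Fatou's lemma.
\end{proof}

By Fekete's lemma we may define
\begin{equation}\label{eq-theta}
\theta=\lim_{j\to\infty}\frac{\log_2\Lambda(2^j)}{j}=\inf_{j\geq1}\frac{\log_2\Lambda(2^j)}{j}\geq0\,,
\end{equation}
and Proposition~\ref{prop-exponent}(a) follows. Since $\kQ(3)>0$, we have $\Lambda(4)<4$ and hence $\theta<1$.

\subsection{An upper bound on crossing distances}\label{subsec-BK}

\begin{lemma}\label{lem-BK}
For all $k\geq1$ and $\delta\in(0,1)$ there is $C=C(\beta,k,\delta)$ with the following property. If $m\geq1$ and $t>0$ satisfy $\P(X_{m,k}>t)\geq\delta$, then
\[
\Lambda(n)\leq C\Big(1+\frac{\Lambda(mn)}{t}\Big)\qquad\mbox{for all }n\geq1\,.
\]
\end{lemma}
\begin{proof}
For $K\geq3$, let $N$ be the number of edges of $G/m$ between $[-K,K]$ and its complement. It is a sum of independent Bernoulli variables, with mean $2\sum_{r\geq1}\min\{r,2K+1\}\kQ(r)=O(\log K)$. Hence
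\[
\E N^2\leq \E N+(\E N)^2\leq C_\beta(\log K)^2
\]
for a constant $C_\beta\geq1$. Fix $K$ as in Lemma~\ref{lem-escape} with $\epsilon=1/(64C_\beta)$, and then fix $b\geq2$ with $2^{-b}\,\E N\leq1/8$. Neither $K$ nor $b$ depends on $m$ or $t$.

For $|u-v|>K$, a \emph{passage} from $u$ to $v$ is a path in $G$ from $V_u^m$ to $V_v^m$ whose vertices, apart from the last, all lie in $U_u$. It is \emph{fast} if its length is at most $t$, and \emph{slow} otherwise. Let $B_{u,v}$ be the event that there is a passage from $u$ to $v$, and $A_{u,v}$ the event that there is a fast one. These events are increasing and depend on finitely many edges. The last step of a passage from $0$ to $v$ gives an edge of $G/m$ from $[-K,K]$ to $v$, so $\sum_v\one_{B_{0,v}}\leq N$. By Cauchy--Schwarz and Lemma~\ref{lem-escape},
\[
\sum_{|v|>K}\P(A_{0,v})\leq\E\big[N\,\one\{d_\Z(V_0^m,\Z\setminus U_0)\leq t\}\big]\leq(C_\beta\,\epsilon)^{1/2}=\tfrac18\,.
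\]
By translation invariance and the choice of $b$, we conclude that for every $u$,
\begin{equation}\label{eq-finite-size}
\sum_{v:\,|v-u|>K}\big(\P(A_{u,v})+2^{-b}\,\P(B_{u,v})\big)\leq\tfrac14\,.
\end{equation}

Now fix $x,y\in[0,n)$ and choose a geodesic from $mx$ to $my$ in the subgraph of $G$ induced by $[0,mn)$. We cut it into passages. Put $u_0=x$. Having reached a site of $V^m_{u_{i-1}}$, continue along the geodesic until it first leaves $U_{u_{i-1}}$, and let $V^m_{u_i}$ be the block where it lands. This produces $\sigma\geq0$ edge-disjoint passages, followed by a final piece that stays in $U_{u_\sigma}$. Let $h$ be the number of slow passages among them.

In the subgraph of $G/m$ induced by $[0,n)$, one can go from $u_{i-1}$ to $u_i$ by at most $K$ nearest neighbor steps and one further edge. Also $|y-u_\sigma|\leq K$. Writing $D$ for the distance from $x$ to $y$ in that subgraph, we thus have
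\begin{equation}\label{eq-two-counts}
1+D\leq(K+1)(\sigma+1)\qquad\mbox{and}\qquad th\leq d_{[0,mn)}(mx,my)\,.
\end{equation}

It remains to compare $\sigma$ with $h$. Suppose that $\sigma=j$, that the landing blocks have indices $u_1,\ldots,u_j$, and that the slow passages are those indexed by $H\subset\{1,\ldots,j\}$. Then the events $A_{u_{i-1},u_i}$ for $i\notin H$ and $B_{u_{i-1},u_i}$ for $i\in H$ occur disjointly. We apply the BK inequality, sum over $H$, and use \eqref{eq-finite-size} to obtain
\[
\E\,2^{\sigma-bh}\leq\sum_{j\geq0}2^j\sum_{u_1,\ldots,u_j}\prod_{i=1}^j\big(\P(A_{u_{i-1},u_i})+2^{-b}\,\P(B_{u_{i-1},u_i})\big)\leq\sum_{j\geq0}2^j4^{-j}=2\,.
\]
By Jensen's inequality, $\E\sigma\leq1+b\,\E h$. Together with \eqref{eq-two-counts}, this gives
\[
1+\E D\leq(K+1)\big(2+b\Lambda(mn)/t\big)\,.
\]
By Lemma~\ref{lem-scaling}, the maximum of the left side over $x$ and $y$ is $\Lambda(n)$. So $C=(K+1)b$ works.
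\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-exponent}(b)]
Let $m\geq2$ be dyadic, and suppose that $\P(X_{m,k}>t)\geq\delta$. Apply Lemma~\ref{lem-BK} with $n=m^j$ and divide by $\Lambda(m^j)$, which tends to infinity. Using \eqref{eq-theta}, we get
\[
\frac tC\leq\liminf_{j\to\infty}\frac{\Lambda(m^{j+1})}{\Lambda(m^j)}\leq\lim_{j\to\infty}\Lambda(m^j)^{1/j}=m^\theta\,.
\]
Hence $\P(X_{m,k}>2Cm^\theta)<\delta$ for all dyadic $m\geq2$. Since $X_{1,k}\leq k$ and $\delta$ is arbitrary, tightness follows.
\end{proof}

\subsection{Positivity of the exponent}\label{subsec-positive}

If $\theta$ were $0$, then by what we have just proved $\{X_{m,3}:m\mbox{ dyadic}\}$ would be tight. The next lemma rules this out, and so completes the proof of Proposition~\ref{prop-exponent}.

\begin{lemma}
For every dyadic $t$, we have $\liminf\P(X_{m,3}>t)\geq\e^{-8\beta}$ as $m\to\infty$ through dyadic values.
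\end{lemma}
\begin{proof}
Let $m\geq t$. By \eqref{eq-no-long}, with probability at least $\e^{-8\beta}$ every edge meeting $[0,4m)$ has span at most $m$. The spans along a path from $V_0^m$ to $V_3^m$ add up to more than $2m$. So on this event, $X_{m,3}\leq t$ implies that some self-avoiding path of length at most $t$, starting in $[0,4m)$, has two edges of span greater than $m/t$.

Let $\nu=2\sum_r\kQ(r)\in[2,\infty)$ be the mean degree. Summing over the starting point, the length, the positions of the two edges and the increments, we see that the expected number of such paths is at most
\[
4m\cdot t^3\cdot\nu^t\cdot(2\beta t/m)^2\,.
\]
This tends to $0$ as $m\to\infty$.
\end{proof}

\section{From crossing distances to the power law}\label{sec-power}

In this section we prove the recursion for the diameter and use it twice. For a finite interval $I$, put $\Delta(I)=1+\max_{x,y\in I}d_I(x,y)$, and write $\Delta_n=\Delta([0,n))$. If $I$ is the union of intervals $I_1,\ldots,I_M$, which may overlap, then
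\begin{equation}\label{eq-cover}
\Delta(I)\leq\Delta(I_1)+\cdots+\Delta(I_M)\,.
\end{equation}
Indeed, to go from $x$ to $y>x$, take an interval $I_u$ containing the current site. Travel within it to $y$ if $y\in I_u$. Otherwise travel within it to its right endpoint, take one step to the right, and repeat. No interval is used twice.

\subsection{A recursion for the diameter}

We write $\|Y\|_p=(\E|Y|^p)^{1/p}$.

\begin{lemma}\label{lem-recursion}
Consider LRP with any kernel. Let $m\geq1$ and $M\geq2$ be integers, and let $p\geq1$ and $t>0$. If
\begin{equation}\label{eq-hyp}
\P(X_{m,k}>t)\leq M^{-2p-2}\qquad\mbox{for all }1\leq k<M\,,
\end{equation}
then $\|\Delta_{Mm}\|_p\leq t+3M^{1/p}\|\Delta_m\|_p$.
\end{lemma}
\begin{proof}
The variables $Z_u=\Delta(V_u^m)$, for $0\leq u<M$, are independent copies of $\Delta_m$. Let $Z'$ be the largest of them and $Z''$ the second largest. Since $(Z')^p\leq\sum_uZ_u^p$ and $(Z'')^{2p}\leq\sum_{u<v}Z_u^pZ_v^p$, we have
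\begin{equation}\label{eq-order}
\|Z'\|_p\leq M^{1/p}\|\Delta_m\|_p\qquad\mbox{and}\qquad\|Z''\|_{2p}\leq M^{1/p}\|\Delta_m\|_p\,.
\end{equation}
Let $\Omega$ be the event that $d_{[0,Mm)}(V_u^m,V_v^m)>t$ for some $0\leq u<v<M$. By \eqref{eq-hyp} and a union bound, $\P(\Omega)\leq M^{-2p}$.

Off $\Omega$, any two of the blocks are joined in $[0,Mm)$ by a path of length at most $t$, so $\Delta_{Mm}\leq t+2Z'$. On $\Omega$, we use \eqref{eq-cover} to get $\Delta_{Mm}\leq Z'+MZ''$. In both cases,
\[
\Delta_{Mm}\leq t+2Z'+MZ''\one_\Omega\,.
\]
By Cauchy--Schwarz, $\|MZ''\one_\Omega\|_p\leq M\,\P(\Omega)^{1/(2p)}\|Z''\|_{2p}\leq\|Z''\|_{2p}$. The lemma now follows from \eqref{eq-order}.
\end{proof}

\subsection{Upper bound on the diameter}

From now on $\theta$ is the exponent of Proposition~\ref{prop-exponent}, and we fix $p>1/\theta$.

\begin{prop}\label{prop-upper}
Consider LRP with any kernel for which $\{X_{m,k}/m^\theta:m\mbox{ dyadic}\}$ is tight for each $k$. Then there is $C_0$ such that $\|\Delta_n\|_p\leq C_0n^\theta$ for all $n\geq1$. In particular, this holds in the self-similar model.
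\end{prop}
\begin{proof}
Choose a dyadic $M$ with $3M^{1/p}\leq M^\theta/2$. By tightness there is $C\geq1$ such that \eqref{eq-hyp} holds with $t=Cm^\theta$ for all dyadic $m$. By Lemma~\ref{lem-recursion}, the numbers $a_j=M^{-j\theta}\|\Delta_{M^j}\|_p$ satisfy
\[
a_{j+1}\leq C+a_j/2\,.
\]
Since $a_0=1$, it follows that $a_j\leq2C$ for all $j$. If $M^j\leq n<M^{j+1}$, then $[0,n)$ is a union of $M$ intervals of $M^j$ sites, and \eqref{eq-cover} gives $\|\Delta_n\|_p\leq2CMn^\theta$.
\end{proof}

\subsection{Lower bound on the distance}

\begin{prop}\label{prop-lower}
In the self-similar model, for every $\epsilon\in(0,1)$ there is $c\in(0,1)$ such that
\[
\P(d_\Z(0,n)\leq cn^\theta)\leq\epsilon\qquad\mbox{for all }n\geq1\,.
\]
\end{prop}
\begin{proof}
With $C_0$ as in Proposition~\ref{prop-upper}, choose a dyadic $M$ such that $M^\theta>1+3C_0M^{1/p}$, and put $\delta=M^{-2p-2}$. For every dyadic $m$, Proposition~\ref{prop-exponent}(a) gives
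\[
\|\Delta_{Mm}\|_p\geq\Lambda(Mm)\geq M^\theta m^\theta>m^\theta+3M^{1/p}\|\Delta_m\|_p\,.
\]
Thus the conclusion of Lemma~\ref{lem-recursion} fails for $t=m^\theta$, and so must its hypothesis. That is, $\P(X_{m,k}>m^\theta)>\delta$ for some $k<M$, possibly depending on $m$. Let $K$ be the largest of the constants $K(\beta,k,\delta,\epsilon)$ of Lemma~\ref{lem-escape} over $1\leq k<M$. That lemma yields
\[
\P(d_\Z(0,n)\leq m^\theta)\leq\epsilon\qquad\mbox{whenever $m$ is dyadic and }n\geq(K+1)m\,.
\]
Set $c=(2K+2)^{-\theta}$. If $n\geq K+1$, the largest dyadic $m\leq n/(K+1)$ satisfies $m^\theta\geq cn^\theta$, and the claim follows. If $n\leq K$, then $cn^\theta<1\leq d_\Z(0,n)$.
\end{proof}

\section{Coupling with the self-similar model}\label{sec-coupling}

In this section we transfer our estimates to the two models of the introduction. The only properties of the critical kernel that we use are $\kP(1)=1$ and $\kP(r)=\beta r^{-2}+O(r^{-3})$. Quantities for the kernel $\kP$ carry a tilde, and those without one refer to the self-similar model.

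\begin{lemma}\label{lem-coupling}
There are a coupling of $G$ and $\tilde G$ and a constant $C$ such that, for every finite or infinite interval $I$, all disjoint nonempty $A,B\subset I$ and all $\lambda>0$,
\[
\P\big(\tilde d_I(A,B)>\lambda\, d_I(A,B)\big)\leq C/\lambda\qquad\mbox{and}\qquad\P\big(d_I(A,B)>\lambda\,\tilde d_I(A,B)\big)\leq C/\lambda\,.
\]
\end{lemma}
\begin{proof}
Give the pairs of sites independent uniform labels in the real interval $[0,1]$. Put a pair of span $r$ in $G$ if its label is at most $\kQ(r)$, and in $\tilde G$ if its label is at most $\kP(r)$.

Condition on either one of the graphs, and choose in it a shortest path from $A$ to $B$ within $I$. An edge of span $r$ on this path is absent from the other graph with conditional probability at most
\[
\frac{|\kP(r)-\kQ(r)|}{\max\{\kP(r),\kQ(r)\}}\leq\frac{C'}{r}\,,
\]
where $C'$ does not depend on $r$. Replace each absent edge by the $r$ nearest neighbor edges between its endpoints. This gives a walk from $A$ to $B$ within $I$ in the other graph, whose conditional expected length is at most $1+C'$ times the length of the path. Markov's inequality completes the proof, with $C=1+C'$.
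\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
By Proposition~\ref{prop-exponent}(b) and the first bound of Lemma~\ref{lem-coupling}, the family $\{\tilde X_{m,k}/m^\theta:m\mbox{ dyadic}\}$ is tight for each $k$. So Proposition~\ref{prop-upper} applies to the kernel $\kP$. By Markov's inequality, for all $n\geq 1$ and $\lambda>0$,
\[
\P\big(\Diam_{\mathrm{LRP}}(0,n)>\lambda n^\theta\big)\leq\frac{\E\tilde\Delta_{n+1}}{\lambda n^\theta}\leq\frac{2C_0}{\lambda}\,.
\]
Given $\epsilon\in(0,1)$, take $c$ from Proposition~\ref{prop-lower}. The second bound of Lemma~\ref{lem-coupling} gives, for all $n\geq1$,
\[
\P\big(d^*_{\mathrm{LRP}}(0,n)\leq cn^\theta/\lambda\big)\leq\P\big(d_\Z(0,n)\leq cn^\theta\big)+C/\lambda\leq\epsilon+C/\lambda\,.
\]
Since $d^*_{\mathrm{LRP}}(0,n)\leq d_{\mathrm{LRP}}(0,n)\leq\Diam_{\mathrm{LRP}}(0,n)$, the theorem follows by taking $\epsilon$ small and $\lambda$ large.
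\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cts}]
Build $G$ and the continuous model from the same process $\mathcal E$, and associate to each site $i$ the real interval $[i,i+1]$, called its cell. A path of $G$ within $[0,n)$ can be followed in the continuous model at a cost of at most $1$ per cell visited. Indeed, neighboring cells share an endpoint, and every other step is realized by a free edge. Hence
\[
d^*_{(1,n)}(0,n)\leq d_{(1,n)}(0,n)\leq\Diam_{(1,n)}(0,n)\leq\Delta_n\,,
\]
and Proposition~\ref{prop-upper} gives the upper bounds.

For the lower bound, let $0<T\leq n$ and suppose that $d^*_{(1,n)}(0,n)<T$. Then there are oriented edges $(u_1,v_1),\ldots,(u_h,v_h)$ of $\mathcal E$, of span greater than $1$, such that
\[
\sum_{i=1}^{h+1}|u_i-v_{i-1}|<T\,,\qquad\mbox{where }v_0=0\mbox{ and }u_{h+1}=n\,.
\]
After erasing loops we may assume that no edge is used twice, and $h\geq1$ because $T\leq n$. Taking integer parts gives a walk in $G$ from $0$ to $n$, which shows that
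\[
d_\Z(0,n)\leq T+(h+1)+h\leq T+3h\,.
\]

To bound $h$, we count the $j$-tuples of distinct edges of span greater than $1$, each given an orientation, with $\sum_{i=1}^j|u_i-v_{i-1}|\leq T$. For a Poisson process, the expected number of $j$-tuples of distinct points in a set is the measure of that set under the $j$-fold product of the intensity~\cite[Chapter~4]{LP}. Integrating over the variables $u_i-v_{i-1}$ and $v_i-u_i$, we find that our count has mean
\[
\frac{(2T)^j}{j!}\,(2\beta)^j\leq\Big(\frac{4\e\beta T}{j}\Big)^j\,.
\]
For $\epsilon\in(0,1)$ and $j=\lceil4\e\beta T/\epsilon\rceil$, this is at most $\epsilon$. So, outside an event of probability at most $\epsilon$, every route as above has $h\leq j-1\leq4\e\beta T/\epsilon$. Consequently,
\[
\P\big(d^*_{(1,n)}(0,n)<T\big)\leq\epsilon+\P\big(d_\Z(0,n)\leq(1+12\e\beta/\epsilon)T\big)\,.
\]
Take $T=cn^\theta/(1+12\e\beta/\epsilon)$, with $c$ from Proposition~\ref{prop-lower}. The right side is then at most $2\epsilon$ for all $n\geq1$.
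\end{proof}

\end{document}
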